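\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amssymb,thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newcommand\RP{\mathbb{RP}^2}
\newcommand\FF{\mathbb{F}_2}
\newcommand\tri{\mathcal{T}}
\newcommand\coll{\mathfrak{S}}
\newcommand\curve[1]{\mathcal{C}(#1)}
\DeclareMathOperator\area{area}
\DeclareMathOperator\bag{bag}
\DeclareMathOperator\exc{exc}
\DeclareMathOperator\conv{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Recognizing maximal T-curves is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real algebraic curves, combinatorial patchworking, T-curves, Hilbert's sixteenth problem, Ragsdale conjecture, NP-completeness}

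\begin{document}

\begin{abstract}
We prove that it is NP-complete to decide whether a real scheme is realized by combinatorial patchworking in a given degree, already for maximal curves with nests of depth at most three.
The proof rests on new restrictions on maximal T-curves of even degree.
One of them says that, if there are few nonempty ovals, then pairwise nonadjacent regions hold asymptotically at most three quarters of all ovals.
We also construct algebraic $M$-curves with at most four nonempty ovals in which two nonadjacent regions hold almost all ovals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A smooth real plane curve of degree $d$ has at most $M=\frac12(d-1)(d-2)+1$ connected components~\cite{Har76}, and the curves with $M$ components are called maximal, or $M$-curves.
Their possible arrangements in $\RP$, their real schemes, are the subject of the first part of Hilbert's sixteenth problem.
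The answer is known up to degree seven, and six cases remain open in degree eight~\cite{Ore02}.

Viro's combinatorial patchworking~\cite{Vir84} turns a triangulation with signs into a real algebraic curve, called a T-curve.
This leads to the combinatorial counterpart of Hilbert's problem, raised by Itenberg and Viro~\cite{IV96}: which real schemes are realized by T-curves of degree $d$?
For $d\le7$ all nonempty real schemes of degree $d$ are, and for $d=8$ this fails~\cite{Gei+26a}.
Geiselmann, Joswig, Kastner and Wack~\cite{GJKW26} recently found by exhaustive enumeration that the maximal T-curves have $38$ real schemes in degree eight and $225$ in degree nine.

Less is known in arbitrary degree.
Itenberg~\cite{Ite95} showed that only $O(d)$ ovals of a maximal T-curve can surround a nonempty oval.
Orevkov and Kharlamov~\cite{OK00} proved that the maximal T-curves have $\exp(\Theta(d^{3/2}))$ real schemes.
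Haas~\cite{Haa97} described all patchworks that give maximal curves.
He deduced that in degree $2k$ they have at most $\frac32k(k-1)+1$ even and at most $\frac32k(k-1)+4$ odd ovals, which is almost the bound conjectured by Ragsdale; see also~\cite{BBR17}.
Demory~\cite{Dem26} showed that nonunimodular triangulations give no further maximal patchworked curves of even degree.

One may hope to turn Haas' description of the patchworks into a description of their real schemes, which would replace the enumeration in all degrees.
Our main result shows that no efficiently checkable description exists unless $\mathrm P=\mathrm{NP}$.

\begin{restatable}{theorem}{thmnp}\label{thm:np}
It is NP-complete to decide whether a real scheme, given as a rooted tree, is realized by a T-curve of degree $d$, given in unary.
This remains true for even $d$ and real schemes with $M$ ovals and no nest of depth more than three.
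\end{restatable}

To prove hardness, we need restrictions that are sensitive to the shape of the real scheme.
A \emph{region} of a curve is a connected component of its complement in $\RP$.
Let $m(R)$ be the number of empty ovals that have the region $R$ on their outer side.

\begin{restatable}{theorem}{thmindependent}\label{thm:independent}
For every $\varepsilon>0$ there is a constant $c$ with the following property.
If a maximal T-curve of even degree $d$ has $r$ nonempty ovals, and $U$ is a set of pairwise nonadjacent regions, then
\[
\sum_{R\in U}m(R)\le\tfrac38d^2+c\,(r+1)\,d^{1+\varepsilon}.
\]
\end{restatable}

The bounds of Ragsdale and Haas concern two particular sets $U$, the regions of even and of odd depth, and Harnack's curves show that the constant $\frac38$ is optimal.
For general $U$ the inequality is a property of patchworking alone.
Algebraic curves can have $\frac12d^2-O(d)$ on the left-hand side.

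\begin{restatable}{theorem}{thmalgebraic}\label{thm:algebraic}
For every even $d\ge12$ there is an algebraic $M$-curve of degree $d$ with at most four nonempty ovals and with two nonadjacent regions $R,R'$ such that $m(R)+m(R')\ge\frac12(d-10)(d-11)$.
For large $d$, its real scheme is not realized by a T-curve of degree $d$.
\end{restatable}

Theorem~\ref{thm:np} is a statement about T-curves.
It does not determine the complexity of Hilbert's problem for algebraic curves, and our results do not decide any of the six open cases in degree eight.

Section~\ref{sec:preliminaries} fixes the notation and states Haas' theorem.
Section~\ref{sec:method} relates the zones of a patchwork to the regions of its curve, and Section~\ref{sec:estimates} counts the ovals in each region.
Section~\ref{sec:reduction} encodes the problem \textsc{3-Partition} in a real scheme.
The three theorems are proved in Section~\ref{sec:results}.

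\section{Preliminaries}\label{sec:preliminaries}

Unless stated otherwise, the degree $d$ is even, so that all components of a curve are ovals.
Two regions are \emph{adjacent} if they share an oval.
This makes the regions the nodes of the \emph{nesting tree}, which is rooted at the nonorientable region and determines the real scheme.
An oval is \emph{empty} if it surrounds no other oval, and we call its interior a \emph{leaf}.
A curve with $r$ nonempty ovals has $r+1$ regions that are not leaves.

Let $\Delta=\conv\{(0,0),(d,0),(0,d)\}$.
The \emph{parity} of a lattice point is its class in $\FF^2=\{00,10,01,11\}$.
We name each side of $\Delta$ by the parity $\delta$ of its primitive direction; the lattice points on it have the parities $00$ and $\delta$.
The plane $\RP$ is glued from four copies $\Delta_q$, $q\in\FF^2$, where $\Delta_q$ and $\Delta_{q+(\delta_2,\delta_1)}$ share the side $\delta$.
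Let $\tri$ be a unimodular triangulation of $\Delta$ and $\sigma\colon\Delta\cap\mathbb Z^2\to\FF$.
The copy of $v$ in $\Delta_q$ gets the sign $\sigma(v)+q\cdot v$, and the curve $\curve{\tri,\sigma}$ separates the vertices of different signs in each copy of each triangle.
Thus every region has a sign, and adjacent regions have opposite signs.
If $\tri$ is regular, then $\curve{\tri,\sigma}$ is a \emph{T-curve}.
In this case, and for $d$ of either parity, Viro's theorem provides a smooth real algebraic curve of degree $d$ and a homeomorphism of $\RP$ that takes $\curve{\tri,\sigma}$ to this curve and the copies $\Delta_q$ to the coordinate quadrants~\cite{Vir84,Vir06}.

\begin{definition}[{\cite{Gei+26a,GJKW26}}]
A \emph{Harnack split} $S$ is a path of one or two primitive segments that meets $\partial\Delta$ exactly in its endpoints and whose lattice points alternate between two distinct parities $\alpha,\beta$.
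It is called \emph{simple} or \emph{double}, respectively, and the middle vertex of a double split is its \emph{apex}.
A collection $\coll$ of Harnack splits is \emph{compatible} if no two of them share a segment and all their segments are edges of one unimodular triangulation.
\end{definition}

Let $\ell_S\colon\FF^2\to\FF$ be the nonzero affine function vanishing at $\alpha$ and $\beta$.
Let $\tau_S$ be equal to $\ell_S$ on one side of $S$ and to $0$ on the other.
With the Harnack sign function $\eta(x,y)=(x+1)(y+1)\bmod2$, put $\sigma_\coll=\eta+\sum_{S\in\coll}\tau_S$.

\begin{theorem}[Haas]\label{thm:haas}
If a regular unimodular triangulation $\tri$ contains the segments of a compatible collection $\coll$, then $\curve{\tri,\sigma_\coll}$ is maximal.
Up to isotopy, all maximal T-curves arise in this way.
\end{theorem}

This is \cite[Theorem 7.3.0.10]{Haa97}, as formulated in \cite[Theorem 3.1]{GJKW26}; see also \cite[Theorem 4.6]{BBR17}.

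\section{Method}\label{sec:method}

In this section and the next we fix a maximal T-curve $\curve{\tri,\sigma_\coll}$ with $r$ nonempty ovals.
We show that its zones give a tree decomposition of its nesting tree, in the sense of Robertson and Seymour~\cite{RS86}.

\subsection{Zones and stars}\label{subsec:zones}

The segments of $\coll$ cut $\Delta$ into closed polygons, the \emph{zones}.
Several splits may have the same apex, and they may cross there, so we treat them together.
A \emph{star} is either a simple split or the union of all splits with a given apex.
The zones that border a star along a segment are its \emph{sectors}.
Let $\Gamma$ be the bipartite graph that joins each star to its sectors.
For a node $N$ of $\Gamma$, let $t(N)\ge2$ be the number of lattice points in $N\cap\partial\Delta$.

Distinct stars are disjoint in the interior of $\Delta$.
If we insert them one at a time, each star $X$ cuts one simple polygon into $t(X)$ simple polygons.
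By induction, $\Gamma$ is a tree, $X$ has $t(X)$ sectors, and
\begin{equation}\label{eq:planar}
\sum_{N\in\Gamma}\bigl(t(N)-2\bigr)=3d-2.
\end{equation}
No segment joins two apexes, so a zone $Z$ has at most $t(Z)$ apexes on its boundary.

\subsection{Seas}\label{subsec:seas}

On a zone $Z$, the function $\sigma_\coll$ is given by $f_Z=\eta+\ell$, where $\ell$ is a sum of functions $\ell_S$.
For each $q$, the function $v\mapsto f_Z(v)+q\cdot v$ takes one value on one parity, which we call \emph{special} in the copy $Z_q$, and the other value on the remaining three.
Adding $ix+jy$ to such a function shifts the special parity by $(j,i)$.
Hence each parity is special in exactly one copy of $Z$, and the special parities in two copies $\Delta_q$ that share the side $\delta$ differ by $\delta$.
Crossing a segment of a split $S$ with parities $\alpha,\beta$ adds $\ell_S$ to $f_Z$ and shifts the special parity by $\alpha+\beta$.

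The vertices of a unimodular triangle have distinct parities.
So every edge in $Z_q$ has a nonspecial endpoint, and all nonspecial points of $Z_q$ lie in one region.

\begin{definition}
The \emph{sea} $R_\pi(Z)$ is the region that contains the nonspecial lattice points of the copy of $Z$ in which $\pi$ is special.
We write $\bag(Z)$ for the set of seas of $Z$.
For a star $X$, let $\bag(X)$ be the union of the bags of its sectors.
\end{definition}

\begin{lemma}\label{lem:seas}
Let $Z$ be a zone.
\begin{enumerate}
\item If $v\in Z$ has parity $\pi$, then the special copy of $v$ lies in a region adjacent to $R_\pi(Z)$.
If $v$ is interior to $Z$, this region is a leaf and not a sea; we call it an \emph{island}.
\item If $Z$ meets the side $\delta$, then $R_{00}(Z)$ and $R_\delta(Z)$ are adjacent, and the other two seas coincide.
So $|\bag(Z)|\le3$, and $|\bag(Z)|=2$ if $Z$ meets two sides.
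Every copy of a lattice point of $Z\cap\partial\Delta$ lies in a sea of $Z$.
\item Let $X$ be a star with an apex, and let $V$ be the list of the regions that contain the four copies of the apex.
The list of the four seas of any sector arises from $V$ by replacing one entry by an adjacent region.
All entries of $V$ belong to $\bag(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All neighbors of the special copy of $v$ within the zone are nonspecial.

(2) Let $v\in Z$ be a lattice point on the side $\delta$.
The copies of $Z$ with special parities $00$ and $\delta$ share a copy of $v$, which is special in exactly one of them.
So this point lies in one of the two seas, and by (1) this sea is adjacent to the other.
The remaining two copies of $Z$ share a copy of $v$ that lies in both their seas.

(3) The apex is special in exactly one copy of each sector, so the first claim follows from (1).
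For two consecutive sectors this happens in different copies of $\Delta$, which gives the second claim.
\end{proof}

\begin{example}\label{ex:harnack}
Suppose that $Z$ contains a lattice point in the relative interior of each side.
Then $R_{10}(Z)=R_{01}(Z)=R_{11}(Z)$.
This region contains a loop through three copies of $\Delta$ that crosses each coordinate line once, so it is the root of the nesting tree.
For $\coll=\emptyset$ we recover Harnack's curve, in which about three quarters of the islands are adjacent to the root.
\end{example}

\begin{lemma}\label{lem:decomposition}
Every region is an island or a sea.
For each sea $R$, the nodes of $\Gamma$ whose bag contains $R$ form a subtree $\Gamma_R$.
If a node $N$ lies on the path in $\Gamma$ between two zones $Z$ and $Z'$, then the path in the nesting tree from any sea of $Z$ to any sea of $Z'$ meets $\bag(N)$.
\end{lemma}

\begin{proof}
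Every region contains a copy of a lattice point, so the first claim follows from Lemma~\ref{lem:seas}.

A region $R$ is a sea of a zone if and only if it contains a copy of an edge of $\tri$ in that zone.
The edges in $R$ form a connected graph.
So it suffices to connect within $\Gamma_R$ two zones of $\Gamma_R$ that share a lattice point $v$ with a copy in $R$.
If $v$ is an apex, both are sectors of its star.
If $v\in\partial\Delta$, then all zones and stars containing $v$ belong to $\Gamma_R$ by Lemma~\ref{lem:seas}(2), and they form a connected subgraph.

Two adjacent seas are joined by an edge in a copy of some zone.
One endpoint is nonspecial.
The other one is not in an island, so it lies on $\partial\Delta$ or is an apex.
By Lemma~\ref{lem:seas}, the two seas belong to a common bag.
A path between seas consists of seas, since islands are leaves.
Hence the union of the subtrees $\Gamma_R$ along the path is connected.
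It contains $Z$ and $Z'$, and therefore $N$.
\end{proof}

\subsection{A forbidden pattern}\label{subsec:pattern}

For an edge $e$ of the nesting tree and a region $B\notin e$, we say that a zone has \emph{type} $(e;B)$ if its bag is $e\cup\{B\}$.

\begin{proposition}\label{prop:pattern}
Let $\Omega$ be a region.
Suppose that the edges $e_1,e_2$ and the regions $B_1,B_2$ lie in four different components of the nesting tree with $\Omega$ removed, and that $B_2$ is not adjacent to $\Omega$.
Then the types $(e_1;B_1)$, $(e_1;B_2)$ and $(e_2;B_2)$ do not all occur.
\end{proposition}

\begin{proof}
Let $Z_1,Z_2,Z_3$ be zones of these types, and write $e_1=\{A,A'\}$.
On the path from $Z_2$ to $Z_1$, let $Z$ be the last zone with sea $B_2$, followed by the star $X$ and the zone $Z'$.
All bags on this path contain $A$ and $A'$ by Lemma~\ref{lem:decomposition}.
By Lemma~\ref{lem:seas}(2), the seas of $Z$ are $A,A',B_2,B_2$, and $Z$ meets only one side.
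So $X$ is not a simple split, and Lemma~\ref{lem:seas}(3) applies.

If the list $V$ contained $B_2$ twice, then $B_2$ would be a sea of $Z'$.
Hence $V$ consists of $A$, $A'$, $B_2$ and a neighbor $E$ of $B_2$.
These four regions are distinct.
Every sector has three of them as seas and has at most three distinct seas, so $\bag(X)=\{A,A',B_2,E\}$.

The path from $Z_2$ to $Z_3$ lies in $\Gamma_{B_2}$ and thus avoids $Z'$.
Therefore the path from $Z_1$ to $Z_3$ passes through $X$.
But the path in the nesting tree from $B_1$ to $e_2$ avoids $\bag(X)$, which contradicts Lemma~\ref{lem:decomposition}.
\end{proof}

\section{Estimates}\label{sec:estimates}

If the four parities were equally frequent in each zone, Theorem~\ref{thm:independent} would follow from Lemma~\ref{lem:seas}(2).
However, the number of zones can be quadratic in $d$, and a thin zone can miss some parities entirely.
We therefore measure zones by angles and group them into larger pieces.
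Throughout, $\varepsilon>0$ is fixed, and implied constants depend only on $\varepsilon$.

\subsection{Angles}\label{subsec:angles}

For a union $K$ of lattice polygons and a lattice point $v$, let $\theta_K(v)\in[0,1]$ be the angle of $K$ at $v$, as a fraction of the full angle.
Let $\mu_\pi(K)$ be the sum of $\theta_K(v)$ over all $v$ of parity $\pi$.
This is additive in $K$, and $\sum_\pi\mu_\pi(K)=\area(K)$, as one checks on a unimodular triangle.
For a union of zones $P$ and a set of regions $U$, put
\[
\mu(P,U)=\sum_{Z\subseteq P}\ \sum_{\pi:\,R_\pi(Z)\in U}\mu_\pi(Z).
\]
For a single region we write $\mu(P,R)$.

\begin{lemma}\label{lem:mass}
We have $\sum_R|\mu(\Delta,R)-m(R)|\le\frac32d+3r$, the sum being taken over all regions.
\end{lemma}

\begin{proof}
A region $R$ retracts onto the vertices, edges and triangles that it contains.
Every edge lies in two triangles of the patchwork, and the angles at every vertex add up to at most $1$.
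Let each triangle contribute its angles at its vertices in $R$, minus $\frac12$ for each of its edges in $R$, plus $1$ if it lies in $R$.
The sum of these contributions is then at most the Euler characteristic $\chi(R)$.
A triangle without a special vertex contributes $0$.
A triangle with angle $\theta$ at its special vertex contributes $\theta$ to the region of this vertex and $-\theta$ to the sea.
Hence $-\mu(\Delta,R)\le\chi(R)\le1-m(R)$.

So $m(R)$ exceeds $\mu(\Delta,R)$ by at most $1$, and only if $R$ is not a leaf.
Since $\sum_R\mu(\Delta,R)=\frac12d^2$ and $\sum_Rm(R)=M-r$, the sum in question is at most $\frac12d^2-M+r+2(r+1)=\frac32d+3r$.
\end{proof}

The next lemma is a variant of the usual Fourier estimate for averages of Dedekind sums.

\begin{lemma}\label{lem:fan}
Let $p\in\Delta$ be a lattice point, and cut $\Delta$ into the triangles $W$ spanned by $p$ and the primitive segments of $\partial\Delta$.
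Then $\sum_W|\mu_\pi(W)-\frac14\area(W)|=O(d^{1+\varepsilon})$ for each parity $\pi$.
\end{lemma}

\begin{proof}
It suffices to bound $\sum_W|\sum_v\theta_W(v)\psi(v)|$ for a nontrivial character $\psi$ of $\FF^2$ and the triangles over one side.
The vertices of $W$ contribute $O(1)$.
After an affine unimodular change of coordinates, the triangles are $W_c=\conv\{(0,0),(c,h),(c+1,h)\}$ for $d$ consecutive integers $c$, where $1\le h\le d$, and $\psi(i,j)=\pm(-1)^{ai+bj}$ with $a,b\in\{0,1\}$ not both zero.

The sum of $(-1)^{ai}$ over the integers $i\in[x,x']$, with weight $\frac12$ at the endpoints, equals $(1-a)(x'-x)+g(x')-g(x)$ for an odd $2$-periodic function $g$ of bounded variation.
We apply this to the rows $j=1,\dots,h-1$ of $W_c$.
The linear term occurs only if $a=0$ and $b=1$, and then it sums to $\sum_j(-1)^jj/h=O(1)$.
So, up to sign, the sum over $W_c$ is $F(c+1)-F(c)+O(1)$, where
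\[
F(c)=\sum_{j=1}^{h-1}(-1)^{bj}g(cj/h).
\]
The function $l\mapsto g(l/h)$ on $\mathbb Z/2h\mathbb Z$ has mean zero, and its $k$-th Fourier coefficient is $O(1/|k|)$ for $0<|k|\le h$.
Summing geometric series gives
\[
|F(c)|\ll\sum_{k=1}^h\frac1k\min\Bigl(h,\Bigl\|\frac{kc+bh}{2h}\Bigr\|^{-1}\Bigr),
\]
where $\|\cdot\|$ is the distance to the nearest integer.
As $c$ runs modulo $2h$, the number $kc+bh$ runs $\gcd(k,2h)$ times through a coset of the multiples of $\gcd(k,2h)$.
Therefore
\[
\sum_{c\bmod2h}|F(c)|\ll\sum_{k=1}^h\frac{h\gcd(k,2h)+h\log 2h}{k}\ll h^{1+\varepsilon}
\]
by the divisor bound.
The relevant values of $c$ are covered by $O(d/h)$ periods.
\end{proof}

\subsection{Pieces}\label{subsec:pieces}

Root $\Gamma$ at a zone that contains the origin.
The bag of a star contains the bags of its children, so the top node of each subtree $\Gamma_R$ is the root or a star.
We \emph{mark} a star if it is the top node of $\Gamma_R$ for some region $R$ that is not a leaf.
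There are at most $r+1$ marked stars.
After deleting them from $\Gamma$, the union of the zones in a connected component is called a \emph{piece}.
Each piece $P$ has a top zone $Z_P$.
Let $K_P$ be the union of $Z_P$ and all zones below it in $\Gamma$.

\begin{lemma}\label{lem:pieces}
Every sea of a zone in a piece $P$ is a leaf or a sea of $Z_P$.
For each parity $\pi$ we have $\sum_P|\mu_\pi(P)-\frac14\area(P)|=O((r+1)d^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
If $\Gamma_R$ contains a zone of $P$ but not $Z_P$, then its top node is an unmarked star, so $R$ is a leaf.

The piece $P$ arises from $K_P$ by removing $K_{P'}$ for all pieces $P'$ directly below $P$.
So the sum is at most twice the same sum over the polygons $K_P$.
Apart from $\Delta$ itself, each $K_P$ is one of the parts into which a marked star cuts $\Delta$.
These parts are unions of triangles $W$ as in Lemma~\ref{lem:fan}, where $p$ is the apex of the star, or an endpoint if the star is a simple split.
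We apply that lemma once for $\Delta$ and once for each marked star.
\end{proof}

\subsection{Nonadjacent regions}\label{subsec:nonadjacent}

For a piece $P$, let $\omega(P)\ge0$ be the least number such that
\begin{equation}\label{eq:omega}
\mu(P,U)\le\tfrac34\area(P)+\omega(P)
\end{equation}
for every set $U$ of pairwise nonadjacent regions that contains no leaf.
The next proof compares one parity with the other three in each zone, in the spirit of Haas' work on Ragsdale's conjecture.
The new point is that this parity depends on the piece.

\begin{proposition}\label{prop:quarters}
We have $\sum_P\omega(P)=O((r+1)d^{1+\varepsilon})$.
\end{proposition}

\begin{proof}
For each piece $P$, choose an admissible set $U_P$ that maximizes $\mu(P,U_P)$.
By Lemma~\ref{lem:pieces} we may assume $U_P\subseteq\bag(Z_P)$.

\emph{Step 1: changing the signs.}
We find a parity $\pi_P$ such that the modified sign
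\[
s(v,q)=\sigma_\coll(v)+q\cdot v+q\cdot\pi_P
\]
is the same for all copies of lattice points of $P$ that lie in regions of $U_P$.
If all regions in $U_P$ have the same sign, we take $\pi_P=00$.

Suppose they do not.
The parity $00$ has the same sign in all copies of $Z_P$, so the sign of $A=R_{00}(Z_P)$ is opposite to that of the other seas.
By Lemma~\ref{lem:seas}(2), the zone $Z_P$ meets only one side $\delta$, and $U_P=\{A,B\}$, where $B$ is the repeated sea and differs from $A'=R_\delta(Z_P)$.
We take $\pi_P=\delta$.

The zone $Z_P$ is not the root of $\Gamma$.
It borders its parent star along two segments that end on the side $\delta$, away from the corners.
Since the root contains the origin, $K_P$ is the triangle cut off by these segments.
Its four copies form two disjoint quadrilaterals, distinguished by the value of $q\cdot\delta$.
The seas of $Z_P$ in one of them, say $H$, are $A$ and $A'$, and both seas in the other one, $H'$, are $B$.
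By Lemma~\ref{lem:seas}, each vertex of $H'$ lies in $B$ or in a neighbor of $B$, so none lies in $A$.
Each vertex of $H$ lies in $A$, in $A'$ or in a neighbor of these.
None of these regions is $B$, since $B$ is not adjacent to $A$ and has the same sign as $A'$.
A region that meets an edge contains one of its endpoints, so $A$ misses $\partial H'$ and $B$ misses $\partial H$.
As regions are connected, $A$ misses $H'$ and $B$ misses $H$.
Thus $s$ has the same value on both.

\emph{Step 2: deleting splits.}
From each unmarked star in each piece $P$, delete the splits that have $\pi_P$ as one of their two parities.
This leaves a compatible collection $\coll'$, and each of its zones $F$ lies in a single piece $P$.
Write $\pi=\pi_P$ and
\[
\exc(F)=\area(F)-2\mu_\pi(F).
\]
For a zone $Z\subseteq F$ of $\coll$, the parity $\pi$ has the modified sign $f_Z(\pi)$ in all four copies.
So $R_\pi(Z)$ has the modified sign $f_Z(\pi)+1$ in its copy, and the other three seas have the modified sign $f_Z(\pi)$.
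This value is constant on $F$, because $\ell_S(\pi)=0$ for the deleted splits.
By Step 1, $\mu(F,U_P)$ is at most the larger of $\mu_\pi(F)$ and $\area(F)-\mu_\pi(F)$.
Hence
\[
\mu(P,U_P)\le\area(P)-\mu_{\pi_P}(P)+\sum_{F\subseteq P}\max(0,-\exc(F)).
\]
By Lemma~\ref{lem:pieces}, it remains to show that the negative values of $\exc(F)$ add up to $O(d+r)$ in absolute value.

\emph{Step 3: counting lattice points.}
Order the points of parity $\pi$ in the interior of a convex polygon by a generic linear function.
The midpoints of consecutive ones are distinct interior lattice points of other parities.
If $F$ has $\rho$ reflex vertices, we can cut it into $\rho+1$ convex polygons along segments that avoid its interior lattice points.
So, if $F$ has $I$ interior points of parity $\pi$ and $I'$ other interior lattice points, then
\begin{equation}\label{eq:convex}
I'-I\ge-\rho-1.
\end{equation}
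As $F$ has at most $2t(F)$ lattice points on its boundary and $\rho\le t(F)$, this gives $\exc(F)\ge-3t(F)-1$.

Call $F$ \emph{exceptional} if $t(F)\ge3$, or if $F$ has an edge on $\partial\Delta$, or if it is a sector of a simple split, of a marked star or of a star $X$ of $\coll'$ with $t(X)\ge3$.
There are at most $3d$ simple splits.
Together with \eqref{eq:planar} for $\coll'$, this shows that the sum of $t(F)$ over the exceptional zones is $O(d+r)$.

Any other zone $F$ is a quadrilateral bounded by two double splits with common endpoints $v,v'$ and apexes $p,p'$, and none of these four points has parity $\pi$.
The points $v$ and $v'$ have the same parity, and they lie on one side of $\Delta$ whose other parity is $\pi$.
Indeed, for $\pi=00$ their parity determines the side, and for $\pi=\delta$ the piece meets only the side $\delta$.
So the lattice distance from $v$ to $v'$ is even, and $p,p'$ both have odd lattice height over this side.
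Therefore $\area(F)=\frac12|\det(v'-v,p'-p)|$ is even, and so is $\exc(F)=\area(F)-2I$.
By Pick's formula and \eqref{eq:convex} with $\rho\le1$, we have $\exc(F)=I'-I+1\ge-1$.
Hence $\exc(F)\ge0$.
\end{proof}

\section{Reduction}\label{sec:reduction}

An instance of \textsc{3-Partition} consists of positive integers $b$ and $a=(a_1,\dots,a_{3n})$ with $b/4<a_i<b/2$ and $\sum_ia_i=nb$.
It is \emph{solvable} if the $a_i$ can be grouped into $n$ triples of sum $b$.
Deciding this is NP-complete even if the numbers are given in unary~\cite[Section 4.2]{GJ79}.
We attach a real scheme to each instance by nesting double splits along the sides of $\Delta$.
Nested splits of this kind were used by Orevkov and Kharlamov~\cite[Proposition 6]{OK00}.

\subsection{Notches}\label{subsec:notches}

A \emph{notch} is a triangle cut off by a double split that has both endpoints on the $x$-axis and shares its apex with no other split.
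The \emph{state} of a zone that meets the $x$-axis is the triple $(R_{00},R_{10},R_{01})$; recall that $R_{11}=R_{01}$.
The same notions apply to the $y$-axis, with the coordinates exchanged.

\begin{lemma}\label{lem:notch}
Suppose that the outer sector of a notch has state $(A,A',B)$.
Then the inner sector has the following state, for some region $E$.
\begin{center}
\begin{tabular}{ccccc}
kind & endpoints & apex & inner state & $E$ is adjacent to\\ \hline
\textup{I} & $00$ & $10$ & $(E,A',B)$ & $A'$\\
\textup{II} & $10$ & $00$ & $(A,E,B)$ & $A$\\
\textup{III} & $00$ & $11$ & $(E,B,A')$ & $B$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $\alpha$ be the parity of the apex, $\beta$ that of the endpoints, and $\gamma,\gamma'$ the other two.
Crossing the split exchanges the special parities $\alpha\leftrightarrow\beta$ and $\gamma\leftrightarrow\gamma'$.
Hence the inner sea $R_\gamma$ is the outer sea $R_{\gamma'}$, and vice versa.
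The inner sea $R_\alpha$ contains the copies of the endpoints that are special for the outer sector.
As in the proof of Lemma~\ref{lem:seas}(2), these lie in the outer sea $R_{\beta+10}$.
The inner sea $E=R_\beta$ contains the copy of the apex that is special for the outer sector, so it is adjacent to the outer sea $R_\alpha$.
\end{proof}

We call a notch of height $k$ \emph{standard} if its base $[x,x+l]$ has length divisible by $2k$ and the abscissa of its apex is congruent to $x+1$ modulo $2k$.
These conditions alone ensure that the two upper sides form a double split.
For $0<j<k$, the row $y=j$ meets a standard notch in an interval of even length $l(k-j)/k$ with nonintegral endpoints.
So the number of its interior points of parity $\pi$ is
\begin{equation}\label{eq:standard}
l\,\kappa_\pi(k),\qquad\text{where}\quad
\kappa_\pi(k)=\frac1{2k}\sum_{\substack{0<j<k\\ j\equiv\pi_2\bmod 2}}(k-j)=\frac k8+O(1).
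\end{equation}
This number is linear in $l$ and does not depend on the position of the notch.

\subsection{The patchwork of a partition}\label{subsec:patchwork}

Let $c_0$ be a large absolute constant.
Let $h$ be the least number of the form $3^e-1$ with $h\ge c_0n^4b^2$, and put
\[
H=2h(h-2)(h-3)(h-4),\qquad L=h^2H,\qquad d=nbL,\qquad u=hL/8.
\]
The segment from $(0,h+1)$ to $(d,0)$ cuts $\Delta$ into a flat triangle $K_1$ and a large triangle $K_2$.

Suppose we are given $n$ triples of positive integers $a_i$, each of sum $b$.
Divide $[0,d]$ into $n$ intervals of length $bL$, one for each triple, and divide each of these into three intervals of lengths $a_iL$.
We place standard notches of levels $1$ and $2$ over each interval of length $bL$, and of levels $3$ and $4$ over each interval of length $a_iL$.
Over the interval $[x,x']$ they are as follows.
\begin{center}
\begin{tabular}{cccc}
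level & base & height & kind\\ \hline
1 & $[x+H,\ x'-H]$ & $h$ & I\\
2 & $[x+2H+1,\ x'-2H+1]$ & $h-2$ & II\\
3 & $[x+3H,\ x'-3H]$ & $h-3$ & III\\
4 & $[x+4H+1,\ x'-4H+1]$ & $h-4$ & II
\end{tabular}
\end{center}
We choose each apex in the interior of the enclosing notch of the previous level, or of $K_1$ for level $1$.
Notches with the same parent get distinct apexes, in the order of their bases.
There is room for this, since the relevant row has length at least $(L-8H)/h>6h$ in a parent notch and length $d/(h+1)>2nh$ in $K_1$.

In $K_2$ we place four nested notches with base on the $y$-axis.
\begin{center}
\begin{tabular}{cccc}
level & base & apex & kind\\ \hline
1 & $[h+2,\ d-4]$ & $(d-4,1)$ & I\\
2 & $[h+3,\ d-7]$ & $(d-8,2)$ & II\\
3 & $[h+4,\ d-12]$ & $(d-13,3)$ & III\\
4 & $[h+5,\ d-13]$ & $(d-16,4)$ & II
\end{tabular}
\end{center}
Their lower sides are primitive because $h+1$ is a power of $3$ and $3$ divides $d$.
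For each upper side, the absolute values of the two coordinate differences are consecutive integers or consecutive odd integers, so these sides are primitive too.

\begin{lemma}\label{lem:regular}
Some regular unimodular triangulation contains all these splits.
\end{lemma}

\begin{proof}
Let $K$ be a cell of a regular subdivision whose lattice points are all lifted onto the facet over $K$, and let $\lambda$ be an affine function.
Add a small positive multiple of $|\lambda|$ to the heights of these points.
In the resulting refinement, the lattice points of $K$ with $\lambda\ge0$ span a cell of the same sort, and so do those with $\lambda\le0$.
Cells disjoint from $K$ are unchanged, and primitive edges persist.

We start with the single cell $\Delta$.
The notches of level $1$ can be separated by successive cuts along lines without lattice points, which puts them into pairwise disjoint cells.
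Two more cuts along its upper sides turn each notch into a cell.
We repeat this inside each notch.
Finally, we lower all lattice points onto the lower convex hull and add a small generic strictly convex function.
This gives a regular triangulation that uses all lattice points.
\end{proof}

By Theorem~\ref{thm:haas} we obtain a maximal T-curve.
By Example~\ref{ex:harnack}, the outermost zone has a state $(O,\Omega,\Omega)$, where $\Omega$ is the root.
By Lemma~\ref{lem:notch}, the states on the four levels are
\begin{equation}\label{eq:states}
(C_j,\Omega,\Omega),\qquad(C_j,B_j,\Omega),\qquad(D_i,\Omega,B_j),\qquad(D_i,D_i',B_j).
\end{equation}
Here $a_i$ belongs to the $j$-th triple, and $i=j=0$ stands for the notches in $K_2$.
We have named two regions and one more for each apex.
The curve has $M+1$ regions, which is two more than the number of interior lattice points of $\Delta$, and each interior point that is not an apex gives one island.
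So the named regions are distinct, by Lemma~\ref{lem:decomposition}.
Thus the nesting tree without its islands consists of the paths
\begin{equation}\label{eq:tree}
\Omega-O,\qquad\Omega-C_j-B_j\quad(0\le j\le n),\qquad\Omega-D_i-D_i'\quad(0\le i\le3n).
\end{equation}

\subsection{The real scheme of an instance}\label{subsec:scheme}

Put $a_0=b_0=\area(K_2)/(4u)$, a real number larger than $nb+1$, and $b_j=b$ for $j\ge1$.
Define weights
\[
w(D_i)=w(D_i')=a_iu,\qquad w(B_j)=2b_ju,
\]
and $w(R)=0$ for all other regions.

\begin{proposition}\label{prop:scheme}
From an instance $(b,a)$ one can compute in polynomial time a real scheme $\Sigma(a)$ with $M$ ovals, obtained by attaching leaves to the tree \eqref{eq:tree}, such that
\begin{equation}\label{eq:weights}
\sum_R|m(R)-w(R)|=O(d).
\end{equation}
If the instance is solvable, then $\Sigma(a)$ is realized by a T-curve of degree $d$.
\end{proposition}

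\begin{proof}
Consider the T-curve of Section~\ref{subsec:patchwork}.
By \eqref{eq:standard}, the number of interior points of a given parity in the zone of level $3$ or $4$ that belongs to $a_i$ is an affine function of $a_i$, the same for all $i\ge1$.
In every other zone this number depends only on $n$, $b$ and $h$.
By \eqref{eq:states}, the numbers $m(D_i)$ and $m(D_i')$ for $i\ge1$ are fixed affine functions of $a_i$, both of the form $a_iu+O(a_iL)$.
The region $B_j$ collects islands from an entire triple, and $\Omega$ from all triples.
So all the other numbers $m(R)$ are independent of the chosen triples.

All but $O(d)$ lattice points of $\Delta$ are interior to notches of level $4$.
Such a notch contains $a_iu+O(a_iL)$ points of each parity for $i\ge1$, and $a_0u+O(d)$ for $i=0$.
Together with \eqref{eq:states}, this proves \eqref{eq:weights} for the T-curve.

To define $\Sigma(a)$, carry out the construction for $n$ copies of the triple $(1,1,b-2)$.
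Then, for each $i\ge1$, replace $m(D_i)$ and $m(D_i')$ by the values of the two affine functions at the given $a_i$.
The number of ovals does not change, because $\sum_{i\ge1}a_i=nb$, and \eqref{eq:weights} holds with the weights of the given instance.
If the instance is solvable, then $\Sigma(a)$ is the real scheme constructed from a solution.
Since $d$ is polynomial in $n$ and $b$, so is the running time.
\end{proof}

\section{Results}\label{sec:results}

\thmnp*

\begin{proof}
A triangulation with signs is a certificate of polynomial size.
Regularity is checked by linear programming~\cite[\S5.2.1]{DRS10}, and the real scheme is computed in polynomial time~\cite{Gei+26b}.
So the problem is in NP.
By Proposition~\ref{prop:scheme}, it remains to show that an instance is solvable whenever some T-curve of degree $d$ realizes $\Sigma(a)$.

Such a curve is maximal and has $r=O(n)$ nonempty ovals.
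We apply Sections~\ref{sec:method} and~\ref{sec:estimates} to it with $\varepsilon=\frac1{14}$.
Put $\xi=nd^{1+\varepsilon}/u$.
Since $d\le2h^7$, we have
\[
\xi=8n^2b\,d^{\varepsilon}/h\le16\,n^2b/\sqrt h\le16/\sqrt{c_0}.
\]
Call a region \emph{heavy} if its weight is positive.
For a piece $P$, let $\lambda(P)$ be the sum of $\mu(P,R)$ over the regions that are not heavy.
Lemma~\ref{lem:mass}, Proposition~\ref{prop:quarters} and \eqref{eq:weights} give
\begin{equation}\label{eq:errors}
\sum_R|\mu(\Delta,R)-w(R)|+\sum_P\bigl(\lambda(P)+\omega(P)\bigr)=O(\xi u).
\end{equation}

Say that $P$ has \emph{type} $(i,j)$ if $\bag(Z_P)=\{D_i,D_i',B_j\}$.
For such a piece, let $x$, $x'$ and $y$ be the values of $\mu(P,\cdot)$ on $D_i$, $D_i'$ and $B_j$.
By Lemma~\ref{lem:pieces}, $\area(P)=x+x'+y+\lambda(P)$.
So \eqref{eq:omega}, applied to $\{D_i,B_j\}$ and to $\{D_i',B_j\}$, reads
\[
x+y\le3x'+3\lambda(P)+4\omega(P),\qquad x'+y\le3x+3\lambda(P)+4\omega(P).
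\]
Eliminating $x'$ gives
\begin{equation}\label{eq:supply}
\mu(P,B_j)\le2\mu(P,D_i)+3\lambda(P)+4\omega(P).
\end{equation}
Now suppose that some $B_j$ is a sea of $Z_P$, but $P$ has no type.
Then the heavy seas of $Z_P$ are pairwise nonadjacent, and \eqref{eq:omega} yields $\area(P)\le4\lambda(P)+4\omega(P)$.
Hence the pieces without a type contribute only $O(\xi u)$ to $\sum_j\mu(\Delta,B_j)$.

Let $f_{ij}$ be the sum of $\mu(P,B_j)/(2u)$ over the pieces of type $(i,j)$.
By \eqref{eq:errors} and \eqref{eq:supply},
\[
\sum_j\Bigl|\sum_if_{ij}-b_j\Bigr|=O(\xi),\qquad\sum_i\max\Bigl(0,\sum_jf_{ij}-a_i\Bigr)=O(\xi),
\]
where the indices start at $0$.
Since $\sum_ia_i=\sum_jb_j$, it follows that also $\sum_i|\sum_jf_{ij}-a_i|=O(\xi)$.

Let $G$ be the bipartite graph on the \emph{items} $0\le i\le3n$ and the \emph{bins} $0\le j\le n$ whose edges are the types that occur.
If $c_0$ is large enough, then in each connected component of $G$
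\begin{equation}\label{eq:balance}
\Bigl|\sum_{\text{items}}a_i-\sum_{\text{bins}}b_j\Bigr|<1.
\end{equation}
By Proposition~\ref{prop:pattern} and \eqref{eq:tree}, the graph $G$ has no path with three edges.
So each component has at most one item or at most one bin.
The component of item $0$ contains bin $0$, because $a_0>nb+1$.
Since $a_0=b_0$, it contains nothing else by \eqref{eq:balance}.
In any other component the two sums in \eqref{eq:balance} are integers, so they are equal.
As $a_i<b$, such a component has several items, and hence exactly one bin.
Its items sum to $b$, and there are three of them because $b/4<a_i<b/2$.
Thus the instance is solvable.
\end{proof}

\thmindependent*

\begin{proof}
Leaves have $m(R)=0$, so we may assume that $U$ contains none.
By Lemma~\ref{lem:mass} and \eqref{eq:omega},
\[
\sum_{R\in U}m(R)\le\mu(\Delta,U)+\tfrac32d+3r\le\tfrac34\cdot\tfrac12d^2+\sum_P\omega(P)+\tfrac32d+3r.
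\]
The claim follows from Proposition~\ref{prop:quarters}.
\end{proof}

For the last theorem we use the classical method of small perturbations of Harnack, Hilbert and Brusotti, see~\cite{Vir90}, with a cubic as the auxiliary curve.

\thmalgebraic*

\begin{proof}
We start with a T-curve with signs $\eta$ of odd degree $d_0=d-9$.
In the copy of the triangle where $\pi$ is special, the curve cuts off each lattice point of parity $\pi$.
The interior points give $\frac12(d-10)(d-11)$ empty ovals.
Since $d_0$ is odd, no boundary point has parity $11$.
So the curve misses the boundary of the quadrant $Q$ where $11$ is special.
The three complementary segments of the coordinate lines form a one-sided closed polygon $\Lambda$.
The arcs around the boundary points form one component, which crosses $\Lambda$ in $3d_0$ points, and each of these arcs bounds an empty disk together with an arc of $\Lambda$.
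By Viro's theorem there is an algebraic $M$-curve $C_0$ in this position.

Choose coordinates such that $Q=\{x,y,z\ge0\}$, and let $E$ be the cubic $xyz=t(x+y+z)^3$ for small $t>0$.
It has an oval $O$ near $\partial Q$ and a pseudo-line $J$ near $\Lambda$.
With a real flex as origin, $J$ is a group isomorphic to $\mathbb R/\mathbb Z$.
Call an $M$-curve $C$ of degree $e$ \emph{good} if one of its components $W$ crosses $J$ in $3e$ points, and the resulting arcs of $J$ have the following property.
One arc $I$ has length at least $1/(3e)$, and each of the others bounds, together with an arc of $W$, a disk whose interior misses $C\cup E$.
By B\'ezout's theorem, $C$ and $E$ have no further common points, real or complex.
The curve $C_0$ is good.

Let $C$ be good.
The interior of $I$ contains a point of order dividing $3(e+3)$.
Close to it we choose $3(e+3)$ distinct points with sum zero.
By Abel's theorem, they are cut out on $E$ by a real form $g$ of degree $e+3$.
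Let $C'$ be the smooth curve obtained by adding a small multiple of $g$ to the equation of $C\cup E$.
Consecutive disks are opposite at their common node, and $g$ has no zero on $J\setminus I$.
So, for the right sign of the multiple, each of the $3e-1$ disks turns into an empty oval.
The arc $I$ and the rest of $W$ form one more component $W'$, and $O$ gives an oval close to $O$.
Thus $C'$ has $3e$ more components than $C$, and it is an $M$-curve.
It meets $E$ exactly in the chosen points, and near them $W'$ is a graph over $J$.
Hence $C'$ is good.

Three such steps lead from $C_0$ to an $M$-curve of degree $d$.
Its components are the ovals of $C_0$, which stay empty, three parallel ovals in a thin annulus around $O$, and further ovals in a M\"obius band around $J$ and the initial disks.
This band misses the annulus and the ovals of $C_0$, and all ovals in it but one are empty.
So there are at most four nonempty ovals.
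The ovals of $C_0$ lie in two regions, which are separated by the three parallel ovals and are therefore not adjacent.
For large $d$ this curve violates the inequality of Theorem~\ref{thm:independent} with $\varepsilon=\frac12$.
\end{proof}

\end{document}
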